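\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definitionalph}{Definition}
\renewcommand{\thedefinitionalph}{\Alph{definitionalph}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathcal A_k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\title[The reduction principle for canceling operators]{An elementary proof of the reduction principle for canceling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 42B35}
\keywords{Sobolev inequalities; canceling operators; co-canceling operators; rearrangement-invariant spaces; Poisson integral}

\begin{document}

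\begin{abstract}
A short, self-contained proof is given of a theorem of Breit, Cianchi and Spector: a Sobolev inequality for an elliptic canceling operator between rearrangement-invariant spaces on $\rn$ is equivalent to a one-dimensional Hardy inequality. The original proof rests on Stolyarov's endpoint estimate in Lorentz spaces and on a formula for a $K$-functional under differential constraints. Both are replaced by one contraction inequality between two scales of the Poisson integral, which follows from an integration by parts and the pigeonhole principle. The endpoint estimate is recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove by elementary means the reduction principle of Breit, Cianchi and Spector \cite{BCS} for Sobolev inequalities involving \emph{elliptic canceling} operators and \emph{rearrangement-invariant} norms. The principle is obtained in its full generality, and no Sobolev inequality is taken for granted.

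Let $\A(D)$ be a homogeneous elliptic operator of order $k<n$ on $\rn$. If $1<p<\frac nk$, the theory of singular integrals gives
\begin{equation}\label{classical}
\|u\|_{L^{\frac{np}{n-kp}}(\rn,\R^\ell)}\le c\,\|\A(D)u\|_{L^p(\rn,\R^m)}
\end{equation}
for functions $u$ that decay at infinity. That theory does not reach $p=1$. Following the work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} introduced the canceling condition and showed that it restores \eqref{classical} at this endpoint.

According to \cite[Theorem 3.1]{BCS}, if $\A(D)$ is elliptic and canceling and $X$, $Y$ are any rearrangement-invariant spaces, then the inequality
\begin{equation}\label{introsob}
\|u\|_{Y(\rn,\R^\ell)}\le c\,\|\A(D)u\|_{X(\rn,\R^m)}
\end{equation}
holds if and only if
\begin{equation}\label{introhardy}
\bigg\|\int_s^\infty r^{-1+\frac kn}f(r)\,dr\bigg\|_{Y(0,\infty)}\le c'\,\|f\|_{X(0,\infty)}.
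\end{equation}
Earlier results of this kind concern the full gradient $\nabla^k$ \cite{KP,Mi} and the symmetric gradient \cite{BC}.

By Fubini's theorem, \eqref{introhardy} holds with $X=L^1$ and $Y=L^{\frac n{n-k},1}$. Any proof of the principle must therefore account for the inequality
\begin{equation}\label{endpoint}
\|u\|_{L^{\frac n{n-k},1}(\rn,\R^\ell)}\le c\,\|\A(D)u\|_{L^1(\rn,\R^m)},
\end{equation}
which is the main difficulty. The underlying potential estimate was proved in \cite{HS,HRS} for fields subject to first-order constraints, through a decomposition of divergence-free fields into curves. The general case is due to Stolyarov \cite{St}. His proof is modeled on the martingale argument of \cite{ASW}. It combines a monotonicity formula for the heat flow, an improvement of that formula, a compactness argument, and a combinatorial analysis of trees of atoms. The recent paper \cite{St2} provides several shortcuts and an anisotropic extension, but keeps this scheme.

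The proof in \cite{BCS} quotes Stolyarov's theorem. It then computes a $K$-functional for fields whose higher-order divergence vanishes, by means of a Calder\'on--Zygmund decomposition and a Helmholtz projection, and concludes with a theorem from \cite{KP}. None of these results is used below.

Our approach starts from the fact that the integral of $F=\A(D)u$ over a cube is controlled by the mass of $|F|$ in the surrounding annulus. Among $N$ nested annuli, one carries at most a fraction $1/N$ of the mass. Hence a small cube can hold a larger share of the mass only if $F$ cancels when averaged, and such cancellation shows up as a loss of $L^1$ norm in the Poisson integral $P_rF$. For $F\in L^1$ and a suitable geometric sequence of scales $r_j$, this gives
\begin{equation}\label{idea}
\mu_j\le\tfrac12\,\mu_{j-1}+c\,\big(\|P_{r_j}F\|_{L^1}-\|P_{r_{j-1}}F\|_{L^1}\big),
\end{equation}
where $\mu_j$ is the $\ell^p$ norm of the masses of $|P_{r_j}F|$ on a grid of cubes of side $r_j$. The last term telescopes, so $\sum_j\mu_j\le c\|F\|_{L^1}$, and \eqref{endpoint} follows by Young's inequality. The argument is local, and it still works when the constraint on $F$ holds only up to a bounded error. Thus $F$ may simply be truncated, with no need to restore the constraint, and this is how all rearrangement-invariant norms are reached.

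Several ingredients have known sources. The algebraic constructions are Van Schaftingen's \cite{VS}. The annulus estimate, Lemma \ref{annulus}, is a form of the duality lemma of Bousquet and Van Schaftingen \cite{BVS}, and its use here recalls Widman's hole filling \cite{Wi}. From \cite{ASW,St} we take the idea of summing $L^p$ norms of regularizations over all scales and charging errors to increments of the $L^1$ norm. The passage from such a sum to a Lorentz norm is standard, and appears in \cite{St2}. The representation formula and the plan of arguing through a rearrangement inequality are as in \cite{BCS}. To our knowledge, the new elements are the contraction inequality (Lemma \ref{contraction}) and the resulting direct proof of the rearrangement estimates in Theorem \ref{rearr}. We treat only differential constraints, whereas \cite{St,St2} allow more general ones.

\section{Background}

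We write $a\lesssim b$ if $a\le cb$ for a constant $c$ whose dependence is specified in each proof. For $p\in(1,\infty)$ we set $p'=\frac p{p-1}$, and we abbreviate $\|\cdot\|_{L^p(\rn)}$ to $\|\cdot\|_p$. Cubes have sides parallel to the axes, and $aQ$ is the cube concentric with $Q$ and $a$ times as wide.

For a measurable, possibly vector-valued function $F$, let $F^*$ be the decreasing rearrangement of $|F|$, and let
\begin{equation}\label{maximal}
F^{**}(t)=\frac1t\int_0^tF^*(s)\,ds=\frac1t\sup_{|E|=t}\int_E|F|\qquad\text{for $t>0$.}
\end{equation}
Rearrangement-invariant function norms $\|\cdot\|_{X(0,\infty)}$ are understood as in \cite{BS,BCS}. In particular, they have the Fatou property. One sets $\|F\|_{X(\rn,\R^m)}=\|F^*\|_{X(0,\infty)}$.

We need the following textbook facts \cite[Chapters 2--4]{BS}. The Hardy--Littlewood inequality reads $\int|F||G|\le\int_0^\infty F^*G^*$. Every rearrangement-invariant space is contained in $L^1+L^\infty$, and
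\begin{equation}\label{HLP}
f^{**}\le g^{**}\quad\text{implies}\quad\|f\|_{X(0,\infty)}\le\|g\|_{X(0,\infty)}.
\end{equation}
A linear operator of norm at most $1$ on both $L^1(0,\infty)$ and $L^\infty(0,\infty)$ has norm at most $1$ on $X(0,\infty)$. Applied to $g\mapsto\frac12g(\cdot/2)$, this yields
\begin{equation}\label{dilation}
\|f\|_{X(0,\infty)}\le2\,\|f(2\,\cdot)\|_{X(0,\infty)}.
\end{equation}
For $0<\alpha<n$, the Lorentz functional
\[
\|F\|_{L^{\frac n{n-\alpha},1}}=\int_0^\infty s^{-\frac\alpha n}F^*(s)\,ds
\]
is a rearrangement-invariant norm. For such $\alpha$ we denote the Hardy operator by
\[
T_\alpha f(s)=\int_s^\infty r^{-1+\frac\alpha n}f(r)\,dr\qquad\text{for $s>0$.}
\]

The Poisson kernel is $P_r(x)=c_n\,r\,(r^2+|x|^2)^{-\frac{n+1}2}$, and we write $P_rF$ for $P_r*F$. It has integral $1$ and satisfies $P_r*P_s=P_{r+s}$. Its formula shows that, with constants depending only on $n$,
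\begin{equation}\label{harnack}
P_r(x)\lesssim P_r(y)\quad\text{and}\quad r^{-n}\lesssim P_r(x-y)\qquad\text{if $|x-y|\le3\sqrt n\,r$.}
\end{equation}

\subsection{Sobolev type spaces}
Let $\A(D)=\sum_{|\beta|=k}A_\beta\partial^\beta$, where the $A_\beta$ are real $m\times\ell$ matrices, and let $\A(\xi)=\sum_{|\beta|=k}\xi^\beta A_\beta$ be its symbol. As in \cite{BCS}, the space $V^{\A}_\circ X(\rn,\R^\ell)$ consists of the $(k-1)$-times weakly differentiable functions $u:\rn\to\R^\ell$ such that $\A(D)u\in X(\rn,\R^m)$ and
\begin{equation}\label{decay}
\lim_{\rho\to\infty}\rho^j\fint_{B_{2\rho}\setminus B_\rho}|\nabla^ju|\,dx=0\qquad\text{for $j=0,\dots,k-1$.}
\end{equation}
Here $B_\rho$ is the ball of radius $\rho$ about the origin. When $\A(D)=\nabla^k$, this space is called $V^k_\circ X(\rn,\R^\ell)$.

\section{Sobolev inequalities for elliptic canceling operators}

The two hypotheses on the operator are conditions on its symbol.

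\begin{definitionalph}[{\bf Elliptic operator}]
The operator $\A(D)$ is \emph{elliptic} if $\ker\A(\xi)=\{0\}$ whenever $\xi\in\rn\setminus\{0\}$.
\end{definitionalph}

\begin{definitionalph}[{\bf Canceling operator} \cite{VS}]
The operator $\A(D)$ is \emph{canceling} if $\bigcap_{\xi\ne0}\A(\xi)[\R^\ell]=\{0\}$.
\end{definitionalph}

The result to be proved is \cite[Theorem 3.1]{BCS}.

\begin{theorem}[{\bf Reduction principle}]\label{main}
Let $n\ge2$ and $1\le k<n$, and let $\A(D)$ be elliptic and canceling. For rearrangement-invariant function norms $\|\cdot\|_{X(0,\infty)}$ and $\|\cdot\|_{Y(0,\infty)}$, the following are equivalent.

\noindent{\rm(i)} For some constant $c_1$ and all $u\in V_\circ^{\A}X(\rn,\R^\ell)$,
\[
\|u\|_{Y(\rn,\R^\ell)}\le c_1\|\A(D)u\|_{X(\rn,\R^m)}.
\]
{\rm(ii)} For some constant $c_2$ and all $u\in V_\circ^kX(\rn,\R^\ell)$,
\[
\|u\|_{Y(\rn,\R^\ell)}\le c_2\|\nabla^ku\|_{X(\rn,\R^{\ell\times n^k})}.
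\]
{\rm(iii)} For some constant $c_3$ and all $f\in X(0,\infty)$,
\[
\|T_kf\|_{Y(0,\infty)}\le c_3\|f\|_{X(0,\infty)}.
\]
One may take $c_1=c(\A)\,c_3$, $c_2=c(\A)\,c_1$ and $c_3=c(n,k)\,c_2$.
\end{theorem}

\section{A contraction estimate under co-canceling constraints}\label{S:contraction}

The only property of $F=\A(D)u$ needed in this section and the next is that it is annihilated by an operator of the following kind.

\begin{definitionalph}[{\bf Co-canceling operator} \cite{VS}]
An operator $\cL(D)=\sum_{|\beta|=k'}L_\beta\partial^\beta$, where the $L_\beta$ are real $l\times m$ matrices, is \emph{co-canceling} if $\bigcap_{\xi\neq0}\ker\cL(\xi)=\{0\}$.
\end{definitionalph}

Fix a co-canceling operator $\cL(D)$ and an exponent $p\in(1,\infty)$. Throughout this section, constants depend only on $n$, $\cL$ and $p$, and differential equations hold in the sense of distributions.

\begin{theorem}[{\bf Summability over scales}]\label{scales}
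Let $G\in L^1(\rn,\R^m)$ and $H\in L^\infty(\rn,\R^m)$ satisfy $\cL(D)(G+H)=0$. Then
\begin{equation}\label{besov}
\sum_{i=0}^\infty2^{-\frac{in}{p'}}\|P_{2^{-i}}G\|_p\lesssim\|G\|_1+\|H\|_\infty.
\end{equation}
\end{theorem}

The constraint enters the proof only through the next lemma.

\begin{lemma}\label{annulus}
If $F\in L^1_{\rm loc}(\rn,\R^m)$ and $\cL(D)F=0$, then
\[
\bigg|\int_SF\,dx\bigg|\lesssim\int_{2S\setminus S}|F|\,dx\qquad\text{for every cube $S$.}
\]
\end{lemma}

\begin{proof}
By translation and dilation, assume that $S=[-\frac12,\frac12]^n$. A vector annihilated by every $L_\beta$ is annihilated by every $\cL(\xi)$, and so is zero. Hence there are matrices $M_\beta$ with $\sum_\beta M_\beta L_\beta=I$. Choose a smooth function $\eta$, supported in the interior of $2S$ and equal to $1$ near $S$, and set
\[
\Pi(x)=\sum_{|\beta|=k'}\frac{x^\beta}{\beta!}M_\beta,\qquad\Phi=\sum_{|\beta|=k'}\partial^\beta(\eta\Pi)\,L_\beta.
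\]
Since $\partial^\beta\Pi=M_\beta$, we have $\Phi=I$ on $S$. Testing $\cL(D)F=0$ with the rows of $\eta\Pi$ gives $\int\Phi F\,dx=0$. Thus $\int_SF\,dx=-\int_{2S\setminus S}\Phi F\,dx$, and $\Phi$ is bounded.
\end{proof}

Let $\cQ_r$ be the grid of cubes $r(z+[0,1)^n)$, $z\in\mathbb Z^n$, and define
\[
[G]_r=\bigg(\sum_{Q\in\cQ_r}\Big(\int_Q|G|\,dx\Big)^p\bigg)^{\frac1p}.
\]
Clearly $[G]_r\le\|G\|_1$. Let $g$ be the function that equals $\fint_Q|G|$ on each $Q\in\cQ_r$. By \eqref{harnack} we have $|P_rG|\lesssim P_rg$, and therefore
\begin{equation}\label{grid}
\|P_rG\|_p\lesssim\|g\|_p=r^{-\frac n{p'}}[G]_r.
\end{equation}

\begin{lemma}[{\bf Contraction}]\label{contraction}
There exist $R=2^N$, with $N\in\N$, and a constant $c$ with the following property. Let $G$ and $H$ be as in Theorem \ref{scales}, with $\|H\|_\infty\le\lambda$. Let $r>0$ and $\widetilde G=P_{(R-1)r}G$. Then
\begin{equation}\label{contr}
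[G]_r\le\tfrac12\,[\widetilde G]_{Rr}+c\,\big(\|G\|_1-\|\widetilde G\|_1\big)+c\,(\lambda r^n)^{\frac1{p'}}\|G\|_1^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $G$ and $H$ by $r^nG(r\,\cdot)$ and $r^nH(r\,\cdot)$, we may assume that $r=1$. The integer $N$ is chosen at the end, and the constants in this proof do not depend on it.

For a bounded function $w\ge0$, consider the defect in the triangle inequality
\[
\delta(w)=\int w\,|G|\,dy-\bigg|\int w\,G\,dy\bigg|\ge0.
\]
It is positively homogeneous in $w$. It is also monotone: if $w_1\le w_2$, then $\delta(w_2)\ge\delta(w_1)+\delta(w_2-w_1)\ge\delta(w_1)$. Set
\[
d(x)=\delta\big(P_{R-1}(x-\cdot)\big)=P_{R-1}|G|(x)-|\widetilde G(x)|,\qquad\text{so that}\quad\|d\|_1=\|G\|_1-\|\widetilde G\|_1.
\]

Fix $Q\in\cQ_R$, and write $a_Q=\int_Q|\widetilde G|\,dx$ and $d_Q=\int_Qd(x)\,dx$. If $x\in Q$, then $\chi_{2Q}\lesssim|Q|\,P_{R-1}(x-\cdot)$ by \eqref{harnack}. Hence $\delta(\chi_{2Q})\lesssim|Q|\,d(x)$ and $\int_{2Q}|G|\,dy\lesssim|Q|\,(|\widetilde G(x)|+d(x))$. Averaging over $x\in Q$ gives
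\begin{equation}\label{bigcube}
\delta(\chi_{2Q})\lesssim d_Q\qquad\text{and}\qquad\int_{2Q}|G|\,dy\lesssim a_Q+d_Q.
\end{equation}

Now let $Q'\in\cQ_1$ be contained in $Q$. The $N$ annuli $2^{i+1}Q'\setminus2^iQ'$, $0\le i<N$, are disjoint and lie in $2Q$. So one of the cubes $S=2^iQ'$ satisfies
\[
\int_{2S\setminus S}|G|\,dy\le\frac1N\int_{2Q}|G|\,dy.
\]
By Lemma \ref{annulus} applied to $G+H$, and by \eqref{bigcube},
\[
\bigg|\int_SG\,dy\bigg|\lesssim\int_{2S\setminus S}|G|\,dy+\lambda R^n\lesssim\frac{a_Q+d_Q}N+\lambda R^n.
\]
Since $\delta(\chi_S)\le\delta(\chi_{2Q})\lesssim d_Q$, it follows that
\[
\int_{Q'}|G|\,dy\le\int_S|G|\,dy=\delta(\chi_S)+\bigg|\int_SG\,dy\bigg|\lesssim\frac{a_Q+Nd_Q}N+\lambda R^n.
\]
This bounds each of the numbers $\int_{Q'}|G|\,dy$ with $Q'\subset Q$. Their sum is $\int_Q|G|\,dy\lesssim a_Q+Nd_Q$, by \eqref{bigcube}. Consequently,
\[
\sum_{Q'\subset Q}\Big(\int_{Q'}|G|\,dy\Big)^p\lesssim N^{1-p}(a_Q+Nd_Q)^p+(\lambda R^n)^{p-1}\int_Q|G|\,dy.
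\]
Sum over $Q\in\cQ_R$ and take $p$-th roots. Minkowski's inequality and the bound $(\sum_Qd_Q^p)^{1/p}\le\|d\|_1$ give
\[
[G]_1\le c_0N^{-\frac1{p'}}\big([\widetilde G]_R+N\|d\|_1\big)+c_0(\lambda R^n)^{\frac1{p'}}\|G\|_1^{\frac1p},
\]
with $c_0$ independent of $N$. Choosing $N\ge(2c_0)^{p'}$ yields \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
Let $R=2^N$ be given by Lemma \ref{contraction}. For $j\ge0$, set
\[
r_j=R^{-j},\qquad G_j=P_{r_j}G,\qquad\mu_j=[G_j]_{r_j},
\]
and let $M=\|G\|_1+\|H\|_\infty$. Convolution preserves the constraint, so the lemma applies to $G_j$ and $P_{r_j}H$ with $r=r_j$ and $\lambda=M$. Since $P_{(R-1)r_j}G_j=G_{j-1}$, it gives
\[
\mu_j\le\tfrac12\,\mu_{j-1}+c\,\big(\|G_j\|_1-\|G_{j-1}\|_1\big)+c\,r_j^{\frac n{p'}}M\qquad\text{for $j\ge1$.}
\]
Sum over $1\le j\le J$. The middle terms telescope, and $\mu_j\le\|G_j\|_1\le M$ for all $j$. After absorbing $\frac12\sum_{j=1}^{J-1}\mu_j$ and letting $J\to\infty$, we obtain $\sum_j\mu_j\lesssim M$.

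If $2r_j\le\rho<2r_{j-1}$, then \eqref{grid} shows that
\[
\rho^{\frac n{p'}}\|P_\rho G\|_p\lesssim r_j^{\frac n{p'}}\|P_{r_j}G_j\|_p\lesssim\mu_j.
\]
The intervals $[2r_j,2r_{j-1})$, $j\ge1$, cover $(0,1]$, and each contains $N$ powers of $2$. This proves \eqref{besov}.
\end{proof}

\section{A rearrangement inequality for potentials}

We now turn \eqref{besov} into an estimate for convolutions with homogeneous kernels.

\begin{theorem}[{\bf Rearrangement estimates}]\label{rearr}
Let $0<\alpha<n$, let $\cL(D)$ be co-canceling, and let $K\in C^1(\rn\setminus\{0\},\R^{\ell\times m})$ be positively homogeneous of degree $\alpha-n$. Assume that $F\in(L^1+L^\infty)(\rn,\R^m)$, that $T_\alpha F^*(1)<\infty$, and that $\cL(D)F=0$. Then the integral defining $u=K*F$ converges absolutely almost everywhere, and
\begin{equation}\label{integrated}
\int_0^ts^{-\frac\alpha n}\big(u^*(s)-c\,T_\alpha F^*(t)\big)_+\,ds\le c\int_0^tF^*(s)\,ds\qquad\text{for $t>0$.}
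\end{equation}
Moreover, there is a measurable function $f\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{pointwise}
u^*(2s)\le T_\alpha f(s)\qquad\text{and}\qquad f^{**}(s)\le c'F^{**}(s)\qquad\text{for $s>0$.}
\end{equation}
The constants $c$ and $c'$ depend only on $n$, $\alpha$, $\cL$ and $K$.
\end{theorem}

\begin{proof}
All constants below depend only on $n$, $\alpha$, $\cL$ and $K$.

\emph{Step 1: truncation.} Replacing $F$ by $F(t^{1/n}\,\cdot)$ reduces \eqref{integrated} to the case $t=1$. Let $\lambda=F^*(1)$. Set $H=F$ where $|F|\le\lambda$ and $H=\lambda F/|F|$ elsewhere, and let $G=F-H$. Then $H^*=\min\{F^*,\lambda\}$ and $G^*=(F^*-\lambda)_+$, whence
\[
M:=\int_0^1F^*(s)\,ds=\|G\|_1+\lambda.
\]
Since $K^*(r)\lesssim r^{-1+\frac\alpha n}$, the Hardy--Littlewood inequality gives
\[
\big\||K|*|H|\big\|_\infty\lesssim\int_0^\infty r^{-1+\frac\alpha n}H^*(r)\,dr\lesssim M+T_\alpha F^*(1).
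\]
Also, $K\in L^1+L^\infty$. Hence $|K|*|G|$ is finite almost everywhere, which settles the absolute convergence, and
\[
\|K*P_1G\|_\infty\lesssim\|P_1G\|_1+\|P_1G\|_\infty\lesssim M.
\]
Thus the function $v=K*(G-P_1G)$ satisfies $u^*\le v^*+cM+c\,T_\alpha F^*(1)$. To prove \eqref{integrated} for $t=1$, it is therefore enough to show that
\begin{equation}\label{vbound}
\|v\|_{L^{\frac n{n-\alpha},1}}\lesssim M.
\end{equation}

\emph{Step 2: proof of \eqref{vbound}.} As $P_\rho G\to G$ in $L^1$ when $\rho\to0$, we have $v=\sum_{i\ge1}v_i$ in $L^1+L^\infty$, where
\[
v_i=K*(P_{\rho_i}G-P_{2\rho_i}G)=(K-P_{\rho_i}K)*P_{\rho_i}G,\qquad\rho_i=2^{-i}.
\]
Let $0<\theta<\min\{1,\alpha\}$, and define $q$ by $\frac n{q'}=\alpha-\theta$. For $|y|=1$, the function $K-K(\cdot-y)$ has singularities of order $n-\alpha$ at $0$ and $y$, and is $O(|x|^{\alpha-n-1})$ at infinity. Since $n-\alpha<\frac nq<n-\alpha+1$, its $L^q$ norm is bounded uniformly in $y$. By homogeneity, $\|K-K(\cdot-y)\|_q\le c_\theta|y|^\theta$ for every $y$. Hence, as $\theta<1$,
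\begin{equation}\label{kernel}
\|K-P_\rho K\|_q\le c_\theta\int_{\rn}|y|^\theta P_\rho(y)\,dy=c_\theta'\,\rho^\theta.
\end{equation}

Put $\varepsilon=\frac14\min\{1,\alpha,n-\alpha\}$, define $p$ by $\frac n{p'}=2\varepsilon$, and set $b_i=\rho_i^{2\varepsilon}\|P_{\rho_i}G\|_p$. Theorem \ref{scales} states that $\sum_ib_i\lesssim M$. We use \eqref{kernel} with the two values $\theta=2\varepsilon\pm\varepsilon$. Young's convolution inequality gives
\[
\|v_i\|_\sigma\lesssim\rho_i^{\pm\varepsilon}\,b_i,\qquad\text{where}\quad\frac n{\sigma'}=\frac n{p'}+\frac n{q'}=\alpha\mp\varepsilon\in(0,n).
\]
Since $v_i^*(s)\le s^{-1/\sigma}\|v_i\|_\sigma$, the two choices of sign together yield
\[
s^{1-\frac\alpha n}v_i^*(s)\lesssim b_i\min\bigg\{\Big(\frac s{\rho_i^n}\Big)^{\frac\varepsilon n},\Big(\frac s{\rho_i^n}\Big)^{-\frac\varepsilon n}\bigg\}.
\]
Integration against $ds/s$ shows that $\|v_i\|_{L^{\frac n{n-\alpha},1}}\lesssim b_i$. Summing over $i$ proves \eqref{vbound}, and hence \eqref{integrated}.

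\emph{Step 3: proof of \eqref{pointwise}.} With $c$ as in \eqref{integrated}, define
\[
h(s)=s^{-\frac\alpha n}\big(u^*(s)-c\,T_\alpha F^*(s)\big)_+.
\]
The integrand in \eqref{integrated} is non-increasing in $s$, dominates $h$ on $(0,t)$, and equals $h(t)$ at $s=t$. Therefore
\[
\int_0^th(s)\,ds\le c\,tF^{**}(t)\qquad\text{and}\qquad h(t)\le c\,F^{**}(t)\qquad\text{for $t>0$.}
\]
As $F^{**}$ is non-increasing, every set $E\subset(0,\infty)$ of measure $t$ satisfies
\[
\int_Eh\,ds\le\int_0^th\,ds+t\sup_{s\ge t}h(s)\le2c\,tF^{**}(t).
\]
Thus $h^{**}\le2cF^{**}$, by \eqref{maximal}. On the other hand, $u^*(r)\le r^{\frac\alpha n}h(r)+c\,T_\alpha F^*(r)$, and so
\[
u^*(2s)\le\frac1{\log2}\int_s^{2s}u^*(r)\,\frac{dr}r\le\frac1{\log2}\,T_\alpha h(s)+c\,T_\alpha F^*(s).
\]
Hence \eqref{pointwise} holds with $f=h/\log2+cF^*$.
\end{proof}

\begin{remark}
Let $K$ be the Riesz kernel times the identity matrix. If $F\in L^1$, then $T_\alpha F^*(t)\le t^{-1+\frac\alpha n}\|F\|_1$. Letting $t\to\infty$ in \eqref{integrated} gives
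\[
\|K*F\|_{L^{\frac n{n-\alpha},1}}\le c\,\|F\|_1,
\]
which is the endpoint estimate of \cite{HS,HRS,St} for co-canceling constraints of any order. Likewise, \eqref{pointwise}, \eqref{HLP} and \eqref{dilation} give the reduction principle for constrained Riesz potentials of \cite{BCS2}.
\end{remark}

\section{Proof of the main result}

It remains to write $u$ as a potential of $\A(D)u$ and to check the two easy implications.

\begin{proof}[Proof of Theorem \ref{main}]
(iii) $\Rightarrow$ (i). Let $u\in V_\circ^{\A}X(\rn,\R^\ell)$ and $F=\A(D)u$. Then $F\in L^1+L^\infty$. By (iii), the function $T_kF^*$ belongs to $Y(0,\infty)$, so $T_kF^*(1)<\infty$.

By ellipticity, the matrix $\mathcal B(\xi)=\A(\xi)^T\A(\xi)$ is invertible for $\xi\ne0$. Following \cite{VS}, consider the homogeneous matrix polynomial
\[
\cL(\xi)=\det\mathcal B(\xi)\,I-\A(\xi)\operatorname{adj}\mathcal B(\xi)\,\A(\xi)^T,
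\]
where $\operatorname{adj}$ denotes the adjugate. For $\xi\ne0$, it is a positive multiple of the orthogonal projection with kernel $\A(\xi)[\R^\ell]$. Hence $\cL(D)F=\cL(D)\A(D)u=0$, and $\cL(D)$ is co-canceling because $\A(D)$ is canceling.

Let $K$ be the inverse Fourier transform of $(2\pi i)^{-k}\mathcal B(\xi)^{-1}\A(\xi)^T$. This symbol is smooth away from the origin and homogeneous of degree $-k\in(-n,0)$. Therefore $K$ is a locally integrable function, smooth away from the origin and homogeneous of degree $k-n$ \cite[Theorems 7.1.16 and 7.1.18]{Ho}. It is real, since changing the sign of $\xi$ conjugates the symbol. Taking Fourier transforms shows that $w=K*\A(D)w$ for every compactly supported distribution $w$.

We claim that $u=K*F$. Take $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and set $\eta_\rho=\eta(\cdot/\rho)$. By the Leibniz rule,
\[
\eta_\rho u=K*(\eta_\rho F)+K*E_\rho,\qquad\text{where}\quad|E_\rho|\lesssim\chi_{B_{2\rho}\setminus B_\rho}\sum_{j<k}\rho^{j-k}|\nabla^ju|.
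\]
For $|x|\le\rho/2$ we have
\[
|K*E_\rho(x)|\lesssim\rho^{k-n}\|E_\rho\|_1\lesssim\sum_{j<k}\rho^j\fint_{B_{2\rho}\setminus B_\rho}|\nabla^ju|\,dy,
\]
with constants independent of $\rho$, and this tends to $0$ as $\rho\to\infty$ by \eqref{decay}. Since $|K|*|F|$ is finite almost everywhere by Theorem \ref{rearr}, dominated convergence gives $K*(\eta_\rho F)\to K*F$ almost everywhere. The claim follows.

Let $f$ be the function provided by Theorem \ref{rearr} with $\alpha=k$. By \eqref{dilation}, \eqref{pointwise}, (iii) and \eqref{HLP},
\[
\|u\|_{Y(\rn,\R^\ell)}\le2\,\|T_kf\|_{Y(0,\infty)}\le2c_3\|f\|_{X(0,\infty)}\le2c'c_3\|F\|_{X(\rn,\R^m)}.
\]
The constant $c'$ depends only on $\A(D)$.

(i) $\Rightarrow$ (ii). This holds because $|\A(D)u|\le c(\A)|\nabla^ku|$ pointwise.

(ii) $\Rightarrow$ (iii). This implication is known \cite{KP,Mi}, and we include a short argument with radial test functions. By the Fatou property, we may assume that $f$ is non-negative, bounded and compactly supported in $(0,\infty)$. The map $s(x)=|B_1|\,|x|^n$ from $\rn$ to $[0,\infty)$ preserves measure. Choose a smooth function $\varphi\ge0$ with $\varphi(x)=1$ if $s(x)\le1$ and $\varphi(x)=0$ if $s(x)\ge2$. Fix a unit vector $e\in\R^\ell$, and let
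\[
u(x)=e\int_0^\infty r^{-1+\frac kn}f(r)\,\varphi(r^{-\frac1n}x)\,dr.
\]
Then $u\in C_c^\infty(\rn,\R^\ell)$, and
\[
|u(x)|\ge T_kf(s(x)),\qquad|\nabla^ku(x)|\le c(n,k)\,Uf(s(x)),\qquad\text{where}\quad Uf(s)=\int_{s/2}^sf(r)\,\frac{dr}r.
\]
The operator $U$ has norm $\log2<1$ on $L^1(0,\infty)$ and on $L^\infty(0,\infty)$, and hence norm at most $1$ on $X(0,\infty)$. Applying (ii) to $u$ gives
\[
\|T_kf\|_{Y(0,\infty)}\le c(n,k)\,c_2\,\|f\|_{X(0,\infty)}.\qedhere
\]
\end{proof}

\end{document}
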